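\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Id}{\mathrm{Id}}
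\newcommand{\KVar}{\mathrm{K}\mathbf{Var}_{\CC}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}

\title{Virtual classes of parabolic character varieties in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the classes of the parabolic $\SL_n(\CC)$-representation and character varieties of a compact orientable surface in the Grothendieck ring of varieties, with no localization. One holonomy is regular semi-simple, the others are arbitrary, and no genericity is assumed. The classes are polynomials in the class of the affine line, and this property extends to all connected reductive groups for a large family of holonomies. Without the regular puncture we show that it can fail, even after localizing.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and let $\Sigma_g$ be the closed orientable surface of genus $g\geq 0$. A parabolic structure $Q$ on $\Sigma_g$ consists of $k\geq 1$ punctures labelled by conjugacy classes $\cC_1,\ldots,\cC_k\subseteq G$, the holonomies. Its representation variety is
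$$
\fX_G(\Sigma_g,Q)=\Big\{(a_i,b_i,x_j)\in G^{2g}\times\prod_j\cC_j\ \Big|\ [a_1,b_1]\cdots[a_g,b_g]\,x_1\cdots x_k=1\Big\}.
$$
Up to equivariant isomorphism, the order of the punctures is irrelevant. The character variety $\cR_G(\Sigma_g,Q)$ parametrizes the completely reducible points of $\fX_G(\Sigma_g,Q)$ up to conjugation. For semi-simple holonomies it is the affine GIT quotient. In general, we form the GIT quotient with the closures of the $\cC_j$ and keep the open subset of closed orbits contained in $\fX_G(\Sigma_g,Q)$. We shall also consider the set of all orbits, $\fX_G(\Sigma_g,Q)/G$, which is a variety piecewise.

Our concern is the virtual class of these spaces, that is, their image in the Grothendieck ring of varieties $\KVar$. We write $q=[\CC]$. Gonz\'alez-Prieto \cite{GP} treated the case $G=\SL_2(\CC)$, with at least one regular semi-simple holonomy, by means of a Topological Quantum Field Theory. He found that multiplicative relations among the eigenvalues produce correction terms, which he called the interaction phenomenon. His computation takes place after inverting $q$, $q-1$ and $q+1$. This loses information, because $q$ is a zero divisor \cite{Bor}.

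In higher rank, much is known about $E$-polynomials through point counts. They were obtained for twisted varieties in \cite{HRV,Mer}, for generic semi-simple holonomies in $\GL_n(\CC)$ in \cite{HLRV}, and for non-generic $\GL_n(\CC)$-character stacks in \cite{Sco}. Generic regular holonomies in reductive groups with connected centre are the subject of \cite{GKNW}. On the geometric side, Mellit \cite{Mel} considered generic $\GL_n(\CC)$-character varieties with a regular semi-simple puncture, and cut a vector bundle over them into products of tori and affine spaces. De Amorin extended this construction to reductive groups (see the account in \cite[Section 1]{Su2}). For $\GL_n(\CC)$, Su \cite{Su1} decomposed the generic character variety itself, but his pieces are only identified after multiplying them by an affine space. Thus, these decompositions give the class of the character variety once $q$ is inverted.

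In this paper we remove the restriction on the rank, the genericity and the localization at the same time. A conjugacy class is \emph{strongly regular} if the centralizer of its elements is a maximal torus. The other holonomies will be \emph{admissible} (Definition \ref{defn:admissible}). Every conjugacy class of $\GL_n(\CC)$ or $\SL_n(\CC)$ is admissible. So is every semi-simple class of a symplectic or special orthogonal group and, in any $G$, every semi-simple class whose centralizer is a Levi subgroup. Sections \ref{sec:cancellation}, \ref{sec:repr} and \ref{sec:char} are devoted to the following result.

\begin{thmA}
Suppose that the holonomies of $Q$ are admissible and that one of them is strongly regular. Then the virtual classes of $\fX_G(\Sigma_g,Q)$, $\fX_G(\Sigma_g,Q)/G$ and $\cR_G(\Sigma_g,Q)$ belong to the subring $\ZZ[q]\subseteq\KVar$.
\end{thmA}

The proof starts from a Bruhat decomposition modelled on Mellit's. The new point is that a Borel subgroup acts triangularly on each piece, and that a free triangular action of a unipotent group can be cancelled in $\KVar$ without dividing by $q$. The cancellation keeps track of the stabilizers in a maximal torus, and this gives access to non-generic GIT quotients.

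In Section \ref{sec:interaction} we find the polynomials for $G=\SL_n(\CC)$. To state them, let $n_{j,\lambda}$ be the multiplicity of the eigenvalue $\lambda$ in $\cC_j$. Take a set of variables $\by_{j,\lambda}$ for each such pair $(j,\lambda)$, and put $\by_j=\bigsqcup_\lambda\by_{j,\lambda}$. We work with functions over $\QQ(q)$ that are symmetric in each $\by_{j,\lambda}$, modulo the terms of degree greater than $n_{j,\lambda}$ in some $\by_{j,\lambda}$. In this ring $f^c=\exp(c\log f)$ is defined whenever $f$ has constant term $1$. Let $f^{\mathrm{res}}$ be the sum of the components of $f$ whose multidegree $(\beta_{j,\lambda})$ satisfies $\prod_{j,\lambda}\lambda^{\beta_{j,\lambda}}=1$.

For a partition $\nu$, with the notation of \cite{Mac} for hook lengths, Schur functions and Hall--Littlewood functions, set
$$
\cH_\nu=q^{-n(\nu)}\prod_{\square\in\nu}(q^{h(\square)}-1),\qquad
\tilde P_\nu=q^{-n(\nu)}P_\nu(\,\cdot\,;q^{-1}),
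$$
and let $\mathsf a_\nu=q^{\sum_i(\nu_i')^2}\prod_i\prod_{l=1}^{m_i(\nu)}(1-q^{-l})$ be the order of the centralizer of a unipotent matrix of type $\nu$ over $\FF_q$. A \emph{type} of rank $m$ is a family of partitions $\mu=(\mu_{j,\lambda})$ with $|\mu_{j,\lambda}|\leq n_{j,\lambda}$ and $\sum_\lambda|\mu_{j,\lambda}|=m$ for all $j$. We define $\tilde P_\mu$, $\mathsf a_\mu$ and the power sum $p_\mu$ as products over the pairs $(j,\lambda)$. The Jordan forms of the holonomies give a type of rank $n$, and $\langle f\rangle_Q$ denotes the corresponding coefficient of $f$ in the basis of power sums. Finally, put $e=2g-2+k$, and define series $\Omega_d,\Psi_d$ and a linear operator $\Delta$ by
\begin{gather*}
\Omega_d=\sum_\nu\Big(\cH_\nu^{\,e}\prod_{j=1}^k s_\nu(\by_j)\Big)^d,\qquad
\Psi_d=\exp\Big(\frac1d(\log\Omega_d)^{\mathrm{res}}\Big),\\
\Delta(\tilde P_\mu)=q^{e\binom m2}\,\mathsf a_\mu^{-1}\,p_\mu\quad\text{for $\mu$ of rank $m$}.
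\end{gather*}

\begin{thmB}
Let $Q$ be any parabolic structure for $\SL_n(\CC)$ in which some holonomy has $n$ distinct eigenvalues. Let $J_{2g}(d)$ be the number of elements of order $d$ in $(\ZZ/d\ZZ)^{2g}$. Then
\begin{align*}
[\fX_{\SL_n(\CC)}(\Sigma_g,Q)]&=\frac{\prod_{i=0}^{n-1}(q^n-q^i)}{(q-1)^{2g}}\sum_{d\mid n}J_{2g}(d)\,\Big\langle\Delta\big(\Psi_d^{\,q-1}\big)\Big\rangle_Q,\\
[\cR_{\SL_n(\CC)}(\Sigma_g,Q)]&=\frac{1}{(q-1)^{2g}}\sum_{d\mid n}J_{2g}(d)\,\Big\langle\big(\Delta(\Psi_d^{\,1-q})\big)^{1-q}\Big\rangle_Q.
\end{align*}
The right hand sides, computed in $\QQ(q)$, lie in $\ZZ[q]$, and the equalities hold in $\KVar$.
\end{thmB}

The whole interaction phenomenon is contained in the operation $f\mapsto f^{\mathrm{res}}$. For $n=2$ the hypothesis is exactly the one in \cite{GP}. Section \ref{sec:examples} writes out the formulas in ranks $2$ and $3$, and corrects two of the interaction terms printed in that paper.

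One would like to drop the regular puncture altogether. In Section \ref{sec:counter} we prove that this is impossible, already for $\SL_2(\CC)$-character varieties.

\begin{thmC}
Let $Y$ be one of the following varieties.
\begin{enumerate}
\item The character variety $\cR_{\SL_2(\CC)}(\Sigma_g,Q)$, where $g\geq 2$ and $Q$ is a single puncture with holonomy $\{-\Id\}$.
\item The representation variety $\fX_G(\Sigma_1,Q)$, for the connected reductive group $G$ and the single central puncture $Q$ of Section \ref{sec:counter-repr}.
\end{enumerate}
Then $f(q)[Y]\notin\ZZ[q]$ for every non-zero $f\in\ZZ[q]$.
\end{thmC}

In particular, the last remark of \cite{GP}, which proposes to read the known $E$-polynomials as virtual classes when there is no regular puncture, does not hold for the varieties in (1). We do not decide whether the regular puncture is needed for the representation varieties of $\SL_n(\CC)$, nor whether admissibility is needed in Theorem A.

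\section{Cancellation of unipotent actions}\label{sec:cancellation}

Throughout, $B=TU$ is a Borel subgroup of $G$ with maximal torus $T$ and unipotent radical $U$.

\subsection{Piecewise quotients}
Let an algebraic group $\Gamma$ act on a variety and let $Y$ be an invariant constructible subset. By Rosenlicht's theorem, $Y$ can be cut into finitely many invariant locally closed pieces with geometric quotients. We write $[Y/\Gamma]$ for the sum of the classes of these quotients. It is additive in $Y$ and independent of the choices, since bijective morphisms of complex varieties preserve virtual classes.

If a closed subgroup of $T$ acts on $Y$, we denote by $Y^H$ the fixed locus of a subgroup $H$, and by $Y_H$ the set of points with stabilizer exactly $H$. Only finitely many $Y_H$ are non-empty. When $T$ itself acts, Hilbert's Theorem 90 for the torus $T/H$ shows that
\begin{equation}\label{eq:H90}
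Y_H\text{ is a finite disjoint union of $T$-varieties }T/H\times S,
\end{equation}
with trivial action on $S$. In particular $[Y_H]=(q-1)^{\dim T/H}[Y_H/T]$.

Let $D\subseteq T$ be a closed subgroup and $V$ a $D$-module, and put $c_H(D,V)=[V_H/D]$. A basis of eigenvectors cuts $V$ into coordinate tori. On each of them the stabilizer is constant and the quotient is a torus. Hence $c_H(D,V)\in\ZZ[q]$. Comparing the dimensions of these quotient tori, we also get, for a character $\chi$ of $D$,
\begin{equation}\label{eq:recursion}
c_H(D,V\oplus\chi)=c_H(D,V)+[\CC^*/\chi(D)]\;c_H(\ker\chi,V).
\end{equation}

\subsection{Cells}

\begin{defn}
A \emph{cell} is a $B$-variety $Y\cong(\CC^*)^l\times\CC^m$ with coordinates $z_1,\ldots,z_l,\xi_1,\ldots,\xi_m$ in which $b\in B$ acts by
$$
z_i\mapsto\psi_i(b)z_i,\qquad \xi_i\mapsto\chi_i(b)\xi_i+f_i(b,z,\xi_1,\ldots,\xi_{i-1}),
$$
for some characters $\psi_i,\chi_i$ of $B$ and regular functions $f_i$.
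\end{defn}

Replacing $\xi_i$ by its component of weight $\chi_i$ for $T$, we may and shall assume that $T$ acts diagonally.

\begin{lem}\label{lem:cells}
Let $Y$ be a cell.
\begin{enumerate}
\item A $B$-equivariant fibre bundle over $Y$ with fibre $\CC$ is a cell, and so is the complement of an equivariant section in it.
\item Let $\cP\to Y$ be a $B$-equivariant principal bundle whose structure group $\Gamma'$ is a connected solvable linear group. Then $\cP/\Gamma$ is a cell for every closed subgroup $\Gamma\subseteq\Gamma'$.
\item Each fibre of a $B$-invariant morphism $Y\to T$ is a finite disjoint union of cells.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bundle is a torsor under a line bundle. It is trivial, because $Y$ is affine with trivial Picard group. On the fibre coordinate, $b$ acts by $\xi\mapsto\chi(b,y)\xi+f(b,y)$. Here $\chi$ is a unit on $B\times Y$ with $\chi(1,y)=1$, so it is a character of $B$. If there is an equivariant section, we take it as the origin. Then $f=0$, and on the complement $\xi$ is a new coordinate of type $z$.

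(2) The same argument shows that an equivariant principal bundle under a torus is a cell. Choose normal subgroups $1=N_0\subset\cdots\subset N_r$ of $\Gamma'$, with $N_r$ the unipotent radical and $N_i/N_{i-1}\cong\CC$. Then $\cP/\Gamma N_r\to Y$ is a principal bundle under a torus. Each map $\cP/\Gamma N_{i-1}\to\cP/\Gamma N_i$ is an isomorphism or a bundle with fibre $\CC$, so (1) applies.

(3) The morphism is given by monomials in $z$ times constants. Hence a fibre is the product of $\CC^m$ with finitely many cosets of a subtorus, and the connected group $B$ preserves each coset.
\end{proof}

\subsection{Removing the unipotent radical}

\begin{prop}\label{prop:cancel}
Let $Y$ be a cell with an equivariant morphism $Y\to B/T$, and let $X$ be the fibre over the base point. For every closed subgroup $H\subseteq T$, the variety $X^H$ is connected or empty, and $[X_H/T]\in\ZZ[q]$.
\end{prop}

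\begin{proof}
The action gives a $T$-equivariant isomorphism $U\times X\cong Y$, so $U^H\times X^H\cong Y^H$. As $T$ acts diagonally, $Y^H$ is connected or empty. This proves the first claim.

Let $Y_i$ be the cell with coordinates $z,\xi_1,\ldots,\xi_i$. For $y\in Y_i$, the stabilizer $T_y$ normalizes the stabilizer $U_y$. Consider the virtual $T_y$-module
$$
V_y=\chi_{i+1}+\cdots+\chi_m-\Lie U_y.
$$
If $y\in Y_{i-1}$, the group $U_y$ acts on the line over $y$ by translations, through a $T_y$-equivariant homomorphism from $U_y$ to the module $\chi_i$. There are two possibilities, each of them a $T$-invariant constructible condition on $y$.
\begin{itemize}
\item[(a)] The homomorphism is onto. Then $U_y$ is transitive on the line, $T_{(y,0)}=T_y$ and $V_{(y,0)}=V_y$.
\item[(b)] The homomorphism is zero. Then $U_y$ fixes the line, $T_{(y,0)}=T_y$ and $V_{(y,0)}=V_y-\chi_i$. For $\xi\neq0$, the group $T_{(y,\xi)}$ is the kernel of $\chi_i$ on $T_y$, and $V_{(y,\xi)}$ is the restriction of $V_{(y,0)}$.
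\end{itemize}
Since $U$ acts freely on $Y_m=Y$, we have $V_y=0$ there. By descending induction on $i$, \emph{every $V_y$ is a true module}.

We now choose $T$-stable constructible sets $R_i\subseteq Y_i$ that meet each $U$-orbit exactly once. Start with $R_0=Y_0$, on which $U$ acts trivially. Over $y\in R_{i-1}$, put in $R_i$ the point $(y,0)$ in case (a) and the whole line in case (b). By induction, the sets
$$
R_i(D,V)=\{y\in R_i\mid T_y=D,\ V_y=V\}
$$
form a finite constructible partition of $R_i$. Define
$$
I_i=\sum_{D,V}[R_i(D,V)/T]\;c_H(D,V)\in\KVar.
$$

We claim that $I_i=I_{i-1}$. The points of type (a) contribute equally to both sums. Let $R$ be the set of points of type (b) in $R_{i-1}(D,V)$, and write $V=V'\oplus\chi$ with $\chi=\chi_i|_D$. By \eqref{eq:H90}, $[(R\times\CC^*)/T]=[R/T]\,[\CC^*/\chi(D)]$. So $R\times\CC$ contributes to $I_i$ the amount
$$
[R/T]\Big(c_H(D,V')+[\CC^*/\chi(D)]\,c_H(\ker\chi,V')\Big),
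$$
which is $[R/T]\,c_H(D,V)$ by \eqref{eq:recursion}. The claim follows.

On the torus $Y_0$ the pair $(T_y,V_y)$ is constant, and $Y_0/T$ is a torus. Thus $I_0\in\ZZ[q]$. At the other end, $c_H(D,0)$ is $1$ if $D=H$ and $0$ otherwise, and the projection $U\times X\to X$ restricts to a $T$-equivariant bijection $R_m\to X$. Thus $I_m=[X_H/T]$.
\end{proof}

\section{Parabolic $G$-representation varieties}\label{sec:repr}

\subsection{Generalities on admissible classes}
A conjugacy class is \emph{spherical} if a Borel subgroup has finitely many orbits on it. Classes of involutions are spherical \cite{Spr}.

\begin{defn}\label{defn:admissible}
The class $\cC$ of $x\in G$, with semi-simple part $x_s$, is \emph{admissible} if there is a Levi subgroup $L\supseteq Z_G(x_s)$ with the following property. In each simple factor of $L/Z(L)$, either the factor is some $\PGL_m(\CC)$ and the image of $x$ is unipotent, or the image of $x$ has a spherical class.
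\end{defn}

For $\GL_n(\CC)$ and $\SL_n(\CC)$, and for semi-simple elements with Levi centralizer, one takes $L=Z_G(x_s)$. For a semi-simple element of a symplectic or special orthogonal group, one takes the stabilizer of the eigenspaces with eigenvalue different from $\pm1$. The image of $x$ in $L/Z(L)$ then has order at most $2$.

We attach a smooth model to an admissible class. Let $A\subseteq L$ be the product of the simple normal subgroups of the first kind. Write $x=x_0u$, where $u\in A$ is unipotent and $x_0$ centralizes $A$, and let $\cC_0$ be the $L$-class of $x_0$. The flags $\ker(\log u)^i$, one for each factor of $A$, define parabolic subgroups $P_A\subseteq A$ and $P_L\subseteq L$, with the same unipotent radical $U_A$. Let $LU_1$ be a parabolic subgroup of $G$ with Levi factor $L$. Then $P_0=P_LU_1$ is parabolic in $G$, with unipotent radical $U_0=U_AU_1$, and $\cC_0$ is a spherical class in a Levi factor $L_0$ of $P_0$. We set
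$$
\tilde\cC=G\times^{P_0}\cC_0U_0,\qquad \pi:\tilde\cC\to G,\quad \pi(h,y)=hyh^{-1}.
$$

If $c\in\cC_0$ and $u'\in A$ is unipotent, the semi-simple part of $cu'$ is $L$-conjugate to $x_s$, so its centralizer lies in $L$. This has two consequences. First, conjugation gives an isomorphism $U_1\times\cC_0U_A\to\cC_0U_0$, whence
$$
\tilde\cC\cong G\times^L\big(\cC_0\times(A\times^{P_A}U_A)\big).
$$
Second, an element of $G$ that conjugates one such $cu'$ to another lies in $L$. Therefore $\pi^{-1}(cu')$ is the product, over the factors of $A$, of the Spaltenstein varieties
$$
\{0=V_0\subseteq V_1\subseteq\cdots\subseteq V_r=\CC^m\mid NV_i\subseteq V_{i-1}\},\qquad N=\log u',
$$
where $\dim V_i=\dim\ker(\log u)^i$. Recall that $A\times^{P_A}U_A$ is the usual resolution of the closure of the class of $u$. It follows that $\pi^{-1}(\cC)$ is open and isomorphic to $\cC$. The rest of the image of $\pi$ consists of finitely many admissible classes of smaller dimension.

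\begin{lem}\label{lem:fibres}
Let $\cC'$ be a class in the image of $\pi$, let $D\subseteq T$ be a closed subgroup, and let $Z$ be a connected component of $(\cC')^D$.
\begin{enumerate}
\item The group $M=Z_G(D)^\circ$ is transitive on $Z$.
\item The map $\pi^{-1}(Z)\to Z$ is piecewise trivial, $D$-equivariantly.
\item Its fibre is a finite disjoint union of $D$-stable locally closed subsets isomorphic to $D$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Taking $D$-invariants is exact, so $\Lie M$ surjects onto each tangent space of the smooth variety $(\cC')^D$. Hence the $M$-orbits are open in it.

(2) Let $K\supseteq\CC$ be a field and $x'\in Z(K)$. The variety $\cC'$ maps to $G/L$, and $G\to G/L$ is Zariski locally trivial. So $x'=h\,cu'\,h^{-1}$ with $h\in G(K)$ and $c,u'$ defined over $K$. We have $D\subseteq hLh^{-1}$, so the split torus $hZ(L)^\circ h^{-1}$ lies in a maximal split torus $T'$ of $M_K$. Being $M(K)$-conjugate to $T$, the torus $T'$ contains $D$. It centralizes $hZ(L)^\circ h^{-1}$, so it lies in $hLh^{-1}$.

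Thus $h^{-1}Dh$ maps into a split torus of each factor $\PGL_m$. The preimage of its image in $\GL_m$ is diagonalizable over $K$ and commutes with $N=\log u'$. Choose a Jordan basis of $N$ made of eigenvectors. In this basis, $\pi^{-1}(x')$ and its $D$-action are defined over $\CC$. We apply this to generic points, spread out, and conclude by Noetherian induction.

(3) We follow the argument of Spaltenstein \cite{Spa}, one factor at a time. Take a basis as above, so that $D$ acts by scalars on each Jordan block, and order the blocks by decreasing size. Their socles give an ordered basis of $\ker N$. A block embeds in every earlier block. Hence upper unitriangular automorphisms of $\ker N$ extend, $D$-equivariantly, to automorphisms of $\CC^m$ commuting with $N$.

Now let $S$ be a Schubert cell of subspaces $V_1\subseteq\ker N$, and let $V_1^0\in S$ be its coordinate subspace. The variety $S$ is a $D$-module, and a $D$-stable group of unitriangular matrices acts simply transitively on it. So the part of the fibre with $V_1\in S$ is equivariantly isomorphic to the product of $S$ with a Spaltenstein variety of $\CC^m/V_1^0$. Induction on $r$ finishes the proof.
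\end{proof}

\subsection{Handles and punctures}
Let $W$ be the Weyl group. We call the points of $G/B$ flags, and write $\delta(F,F')=w$ if $(F,F')$ is in the $G$-orbit of $(B,wB)$. This orbit is $G/B_w$, where $B_w=B\cap wBw^{-1}$ is connected and solvable. A \emph{flag on} a cell $Y$ is an equivariant morphism $F:Y\to G/B$. It is \emph{pure} if its image lies in one $B$-orbit. The next lemma is an equivariant form of the decompositions of Deodhar \cite{Deo} and Mellit \cite{Mel}.

\begin{lem}\label{lem:tubes}
Let $F$ be a pure flag on a cell $Y$. Each of the following $B$-varieties is a finite disjoint union of locally closed cells on which the indicated flags are pure.
\begin{enumerate}
\item The variety $\{(y,F')\mid\delta(F(y),F')=w\}$, for $w\in W$, with the flag $F'$.
\item The variety $Y\times G^2$ of triples $(y,a,b)$, with the flags $F_1=b^{-1}F$, $F_2=a^{-1}F_1$, $F_3=bF_2$ and $F_4=aF_3$.
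\item The variety $Y\times\tilde\cC$, with the flag $xF$, where $x$ is the value of $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Using a reduced expression, we may assume that $w$ is a simple reflection. The variety is then a bundle over $Y$ with fibre $\CC$. Let $F$ take values in $BvB/B$. If $vw>v$, then $F'$ always lies in $BvwB/B$. Otherwise exactly one point of each fibre lies there, which gives an equivariant section, and the other points lie in $BvB/B$. Apply Lemma \ref{lem:cells}(1).

(2) The four flags are characterized by the equations
$$
b(F_1,F_2)=(F,F_3),\qquad a(F_2,F_3)=(F_1,F_4).
$$
Fix $v=\delta(F,F_3)$ and $w=\delta(F_2,F_3)$. By (1), we can adjoin to $Y$ the flags $F_3,F_2,F_1,F_4$, in this order, in the successive relative positions $v,w^{-1},v^{-1},w$. Over one of the resulting cells, consider the pairs $(h,h')\in G^2$ that carry $(B,vB)$ to $(F_1,F_2)$ and to $(F,F_3)$ respectively. They form a principal $B_v\times B_v$-bundle. Its quotient by the diagonal is the space of solutions $b=h'h^{-1}$, which is a cell by Lemma \ref{lem:cells}(2). We adjoin $a$ in the same way.

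(3) After conjugating, assume that $B\subseteq P_0$ and $T\subseteq L_0$, and let $W_0$ be the Weyl group of $L_0$. A point of $\tilde\cC$ is a pair $(hP_0,x)$ with $h^{-1}xh\in\cC_0U_0$. There is a unique flag $E\in hP_0/B$ such that $v=\delta(E,F)$ is the shortest element of $W_0v$. Put $E'=xE$ and $F'=xF$, and let $\bar x$ be the class of $x$ modulo $hU_0h^{-1}$. The pairs $(E,\bar x)$ range over $G\times^B\cC_0$, which has finitely many $G$-orbits because $\cC_0$ is spherical. Fix $v$ and one of these orbits. The rule $(E,\bar x)\mapsto(E,E')$ maps the orbit onto some $G/B_w$, so it has the form $G/\Gamma\to G/B_w$ with $\Gamma\subseteq B_w$.

By (1), we can adjoin $E,E',F'$ in the successive relative positions $v^{-1},w,v$. By Lemma \ref{lem:cells}(2), we can then adjoin $\bar x$. It remains to choose a lift $x$ of $\bar x$ with $xF=F'$. By minimality of $v$, the group $B\cap L_0$ fixes $vB$, so $BvB/B=U_0/N$ with $N=U_0\cap B_v$. Choose $h$ locally so that $(E,F)=h(B,vB)$, and let $c\in\cC_0$ represent $h^{-1}\bar xh$. The required lifts are the elements $hcu_0h^{-1}$, where $u_0\in U_0$ lies over the point $c^{-1}h^{-1}F'\in U_0/N$. Hence the pairs $(h,xh)$ form a principal bundle under the connected solvable group
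$$
\{(b,b')\in B_v\times B_v\mid b^{-1}b'\in N\}.
$$
The space of lifts is its quotient by the diagonal, and Lemma \ref{lem:cells}(2) applies once more.
\end{proof}

\subsection{The virtual class}
Let $Q$ be as in Theorem A, with $\cC_k$ strongly regular. Choose $t\in T$ with $t^{-1}\in\cC_k$. Put $\bC=\prod_{j<k}\cC_j$ and
$$
X=\{(a_i,b_i,x_j)\in G^{2g}\times\bC\mid\omega=t\},\qquad \omega=[a_1,b_1]\cdots[a_g,b_g]\,x_1\cdots x_{k-1}.
$$
Then $\fX_G(\Sigma_g,Q)=G\times^TX$. For a parabolic subgroup $P\supseteq T$, let $X_P\subseteq X$ be the set of tuples with all their entries in $P$. For a closed subgroup $H\subseteq T$ and a connected component $Z$ of $\bC^H$, let $X_P(H,Z)$ be the set of points of $X_P$ over $Z$ with stabilizer $H$.

\begin{prop}\label{prop:main}
For all $P$, $H$ and $Z$, we have $[X_P(H,Z)/T]\in\ZZ[q]$.
\end{prop}

\begin{proof}
Choose $B$ with $T\subseteq B\subseteq P$. Define $\tilde X_P$ and $\tilde X_P(H,\tilde Z)$ by the same conditions on $a_i,b_i,x_j$, with $\tilde\bC=\prod_{j<k}\tilde\cC_j$ in place of $\bC$.

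Start from a point, with the constant flag $B$, and apply Lemma \ref{lem:tubes} to the factors of $\omega$ from right to left. This cuts $G^{2g}\times\tilde\bC$ into cells on which the flag $\omega'B$ is pure for every final segment $\omega'$ of the word $\omega$. All the entries lie in $P$ if and only if all these flags lie in $P/B$, and $\omega\in B$ if and only if the last flag is $B$. So the locus where both conditions hold is a union of cells. By Lemma \ref{lem:cells}(3), its subset $\omega\in tU$ is also a union of cells.

As $t$ is regular, $tU$ is its $B$-conjugacy class and is isomorphic to $B/T$. Hence Proposition \ref{prop:cancel} applies to each of these cells and the map $\omega$. It cuts $\tilde X_P$ into $T$-stable pieces $S$ such that $[S_H/T]\in\ZZ[q]$ and $S^H$ is connected or empty. In particular, $S^H$ lies over a single component of $\tilde\bC^H$. Therefore
\begin{equation}\label{eq:tilde}
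[\tilde X_P(H,\tilde Z)/T]\in\ZZ[q]\quad\text{for every component }\tilde Z\subseteq\tilde\bC^H.
\end{equation}

We pass from $\tilde\bC$ to $\bC$ by induction on $\dim\bC$. Since $\tilde\bC^H$ is smooth and $\bC$ is open in $\tilde\bC$, we have $Z=\tilde Z\cap\bC$ for some component $\tilde Z$. The image under $\pi$ of a point of $\tilde X_P(H,\tilde Z)$ lies in a unique set $X'_P(D,Z')$. Here $X'$ is the variety attached to a product of classes $\bC'\subseteq\pi(\tilde\bC)$, the group $D$ contains $H$, and $Z'$ is a component of $(\bC')^D$.

Let $\Phi$ be the fibre of $\pi$ over a point of $Z'$. The set $\Phi\cap\tilde Z$ is a union of components of $\Phi^H$. As a $D$-variety it does not depend on the point, because the connected group $(Z_G(D)^\circ)^{k-1}$ preserves $\tilde Z$ and is transitive on $Z'$. By \eqref{eq:H90} and Lemma \ref{lem:fibres}(2),
$$
[\tilde X_P(H,\tilde Z)/T]=\sum_{\bC',D,Z'}[X'_P(D,Z')/T]\;[(\Phi\cap\tilde Z)_H/D].
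$$
If $V$ is one of the modules of Lemma \ref{lem:fibres}(3), then $V^H$ is connected, so it is contained in $\tilde Z$ or disjoint from it. Hence the second factor is a sum of polynomials $c_H(D,V)$. For $\bC'=\bC$ the fibre is a point, and the only non-zero term is $[X_P(H,Z)/T]$. The remaining terms have $\dim\bC'<\dim\bC$ and are polynomials by induction. We conclude by \eqref{eq:tilde}.
\end{proof}

Take $P=G$ and sum over $Z$. We get $[X_H/T]\in\ZZ[q]$ for all $H$. The bundle $G\to G/T$ is Zariski locally trivial and $[G/T]=q^{\dim U}\sum_{w\in W}q^{\ell(w)}$. So the classes
\begin{equation}\label{eq:repr}
\begin{split}
[\fX_G(\Sigma_g,Q)]&=[G/T]\sum_H(q-1)^{\dim T/H}[X_H/T],\\
[\fX_G(\Sigma_g,Q)/G]&=\sum_H[X_H/T]
\end{split}
\end{equation}
lie in $\ZZ[q]$. These are the first two assertions of Theorem A.

\section{Parabolic $G$-character varieties}\label{sec:char}

We keep the previous notation. Let $X^{cl}\subseteq X$ be the set of tuples whose $T$-orbit is closed in $G^{2g+k-1}$. Since $\cC_k\cong G/T$ is closed in $G$, these are the representations whose $G$-orbit is closed in $G^{2g+k}$. Thus
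$$
[\cR_G(\Sigma_g,Q)]=\sum_H[X^{cl}_H/T].
$$
The next result, together with Proposition \ref{prop:main}, shows that each summand lies in $\ZZ[q]$. It completes the proof of Theorem A.

\begin{prop}\label{prop:closed}
Let $d(P)$ be the dimension of the centre of a Levi factor of $P$. Summing over the parabolic subgroups that contain $T$, we have
$$
[X^{cl}_H/T]=\sum_{P\supseteq T}(-1)^{d(P)+\dim H}\,[(X_P)_H/T].
$$
\end{prop}

\begin{proof}
A real cocharacter $\eta$ of $T$ defines a parabolic subgroup $P(\eta)$, with the roots that are non-negative on $\eta$. The set $\{\eta\mid P(\eta)=P\}$ is a relatively open convex cone of dimension $d(P)$. For $y\in X$, put $\Theta_y=\{\eta\mid y\in X_{P(\eta)}\}$. Its compactly supported Euler characteristic is
$$
\chi_c(\Theta_y)=\sum_{P\,:\,y\in X_P}(-1)^{d(P)}.
$$

Embed $G^{2g+k-1}$ equivariantly as a closed subset of a $T$-module. An integral cocharacter $\eta$ lies in $\Theta_y$ if and only if $\lim_{z\to0}\eta(z)\cdot y$ exists, that is, if and only if $\eta$ is non-negative on all the weights occurring in $y$. As all the cones involved are rational, $\Theta_y$ is the closed convex cone defined by these inequalities.

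By the Hilbert--Mumford criterion, $Ty$ is closed if and only if $\Theta_y$ is a linear subspace. In that case $\Theta_y$ is the annihilator of the weights, and $\chi_c(\Theta_y)=(-1)^{\dim T_y}$. A closed convex polyhedral cone that is not a subspace has $\chi_c=0$. So the formula holds for the indicator functions of the sets involved, and additivity gives the result.
\end{proof}

\section{The interaction phenomenon for $\SL_n(\CC)$}\label{sec:interaction}

\subsection{Reduction to finite fields}
Let $Q$ be as in Theorem B, where $\cC_k$ has distinct eigenvalues. An identity in $\KVar$ involves finitely many relations, so it spreads out over a finitely generated subring of $\CC$. We enlarge this ring so that it contains $1/n$, the $n$-th roots of unity and $n$-th roots of all the eigenvalues. We also invert the eigenvalues, their non-zero differences, and the non-zero numbers $\prod\lambda^{\beta_{j,\lambda}}-1$ with $0\leq\beta_{j,\lambda}\leq n_{j,\lambda}$. Then we map the ring to a finite field $\FF$. Until the end of the proof of Theorem B, $q$ is the order of $\FF$. It takes infinitely many values, and $n\mid q-1$.

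A \emph{module} will be a vector space $V$ over $\FF$ with automorphisms $a_i,b_i,x_j$ that satisfy the surface relation, such that the Jordan forms of the $x_j$ constitute a type $\mu(V)$. In particular $x_k$ has distinct eigenvalues, all in $\FF$. Submodules and quotients of modules are modules.

By Theorem A, $[\fX_{\SL_n(\CC)}(\Sigma_g,Q)]$ is a polynomial. Its value at $q$ is the number of module structures on $\FF^n$ of type $Q$ with $\det a_i=\det b_i=1$. Likewise, $[\cR_{\SL_n(\CC)}(\Sigma_g,Q)]$ counts the isomorphism classes of semi-simple ones. To see this, make $x_k$ diagonal, so that submodules are coordinate subspaces. Semi-simplicity and the number $l$ of simple summands then depend only on which matrix entries vanish, in the same way over $\FF$ and over $\CC$. Over $\FF$ an isomorphism class consists of $(q-1)^{n-l}$ tuples, while over $\CC$ we have $\dim T/H=n-l$. So it suffices to spread out the identities $[X_H^{cl}]=(q-1)^{\dim T/H}[X_H^{cl}/T]$, whose right hand sides are polynomials.

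For a complex function $\phi$ on isomorphism classes of modules, set
$$
\int\phi=\sum_V\frac{\phi(V)}{|\mathrm{Aut}\,V|}\,p_{\mu(V)}.
$$
Let $\Xi$ be the character group of $\FF^*$. We regard $\chi=(\theta_i,\theta_i')\in\Xi^{2g}$ as the function $\chi(V)=\prod_i\theta_i(\det a_i)\theta_i'(\det b_i)$.

\subsection{All the modules}
We use the following facts from Green's character theory of $\Gamma=\GL_m(\FF)$ \cite[Chapter IV]{Mac}, labelled so that one-row partitions give one-dimensional characters. For a class function $f$, put $\ch_jf=\sum f(x)\prod_\lambda\tilde P_{\mu_\lambda}(\by_{j,\lambda})$, where $x$ runs over the Jordan forms $(\mu_\lambda)$ with eigenvalues among those of $\cC_j$. The irreducible characters $\sigma$ of the principal series correspond to the families of partitions $(\nu_\theta)_{\theta\in\Xi}$ of total size $m$, and
\begin{equation}\label{eq:green}
\frac{|\Gamma|}{\sigma(1)}=q^{\binom m2}\prod_\theta\cH_{\nu_\theta},\qquad
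\ch_j\sigma=\prod_\theta s_{\nu_\theta}(\by_j^\theta).
\end{equation}
Here $\by_j^\theta$ is obtained from $\by_j$ by multiplying the variables $\by_{j,\lambda}$ by $\theta(\lambda)$. Twisting $\sigma$ by a character of the determinant translates the family. The other irreducible characters vanish on diagonal matrices with distinct eigenvalues.

The next computation is a twisted form of the use of Frobenius' formula in \cite{HRV,HLRV}; compare also \cite{Mer,Sco}.

\begin{prop}\label{prop:all}
If $\chi\in\Xi^{2g}$ has order $d$ and $d\mid n$, then $\int\chi=\Delta(\Psi_d^{\,q-1})$.
\end{prop}

\begin{proof}
Let $\rho$ be an irreducible representation of $\Gamma$ with character $\sigma$, and consider
$$
\sum_{a,b\in\Gamma}\theta(\det a)\,\theta'(\det b)\,\rho([a,b]).
$$
By Schur's lemma, the sum vanishes unless there are operators $J,J'$ with $\theta\otimes\rho=J\rho J^{-1}$ and $\theta'\otimes\rho=J'\rho J'^{-1}$. If they exist, the orthogonality relations, applied first in $a$ and then in $b$, give the value $(|\Gamma|/\sigma(1))^2JJ'^{-1}J^{-1}J'$. As $\Xi$ is cyclic, $J$ and $J'$ can be taken to be powers of one operator. So the value is the scalar $(|\Gamma|/\sigma(1))^2$.

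Let $\Xi_d\subseteq\Xi$ be the subgroup of order $d$, which is generated by the entries of $\chi$. Expanding the delta function of $1\in\Gamma$ in characters, we find that the coefficient of $p_\mu$ in $\int\chi$ is
$$
\mathsf a_\mu^{-1}\sum_\sigma\Big(\frac{|\Gamma|}{\sigma(1)}\Big)^{e}\prod_{j=1}^k\sigma(x_j).
$$
Here $(x_j)$ has type $\mu$ and $\sigma$ runs over the $\Xi_d$-invariant irreducible characters. Because of the factor $\sigma(x_k)$, only the principal series contributes. The eigenvalues are $n$-th powers, so $\Xi_d$ is trivial on them, and \eqref{eq:green} gives
$$
\Delta^{-1}\int\chi=\prod_{\theta\in\Xi/\Xi_d}\Omega_d(\by_1^\theta,\ldots,\by_k^\theta).
$$
Take logarithms. The component of $\log\Omega_d$ of multidegree $\beta$ gets multiplied by $\sum_{\theta}\theta(\prod\lambda^{\beta_{j,\lambda}})$. Since $\Xi/\Xi_d$ is dual to the group of $d$-th powers in $\FF^*$, this sum is $(q-1)/d$ if the product is $1$, and $0$ otherwise.
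\end{proof}

\subsection{The semi-simple modules}
We isolate the semi-simple modules by an inversion in the Hall algebra, as Mozgovoy and Reineke did for free groups \cite{MR}. Put
$$
(\phi*\phi')(V)=\sum_{V'\subseteq V}\phi(V')\phi'(V/V').
$$
The regular puncture makes extensions unobstructed, and this yields an integration formula.

\begin{lem}\label{lem:hall}
We have $\Delta^{-1}\int(\phi*\phi')=\big(\Delta^{-1}\int\phi\big)\big(\Delta^{-1}\int\phi'\big)$.
\end{lem}

\begin{proof}
Assume that $\phi$ and $\phi'$ are supported in ranks $m$ and $m'$, and write $\int\phi=\sum c_\nu p_\nu$ and $\int\phi'=\sum c'_{\nu'}p_{\nu'}$. Let $P=LN\subseteq\GL_{m+m'}(\FF)$ be the stabilizer of $\FF^m$, with its Levi decomposition. The coefficient of $p_\mu$ in $\int\phi*\phi'$ is $|P|^{-1}$ times the number of solutions in $P$ of the surface relation with type $\mu$, weighted by the values of $\phi$ and $\phi'$ on the two blocks.

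Fix a solution in $L$ of type $(\nu,\nu')$, with holonomies $\ell_j$. Let $r_j$ be the number of elements of $\ell_jN$ with the Jordan form prescribed by $\mu$. To lift the solution, we choose lifts of $a_i,b_i$ and $\ell_1,\ldots,\ell_{k-1}$, and the relation determines $x_k$. Since the prescribed eigenvalues of $x_k$ are distinct, either every element of $\ell_kN$ is acceptable or none is. So there are $|N|^{2g-1}r_1\cdots r_k$ lifts.

Counting in two ways the pairs formed by a matrix and an invariant subspace, we get
$$
r_1\cdots r_k=|N|^k\,\gamma^\mu_{\nu\nu'}\,\mathsf a_\nu\mathsf a_{\nu'}/\mathsf a_\mu,
$$
where $\gamma^\mu_{\nu\nu'}$ is the product over all $(j,\lambda)$ of the Hall polynomials. Thus the coefficient of $p_\mu$ is
$$
q^{emm'}\,\mathsf a_\mu^{-1}\sum_{\nu,\nu'}\gamma^\mu_{\nu\nu'}\,\mathsf a_\nu c_\nu\,\mathsf a_{\nu'}c'_{\nu'}.
$$
The lemma follows from $\tilde P_\nu\tilde P_{\nu'}=\sum_\mu\gamma^\mu_{\nu\nu'}\tilde P_\mu$ \cite[III.3]{Mac} and $\binom{m+m'}2=\binom m2+\binom{m'}2+mm'$.
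\end{proof}

\begin{prop}\label{prop:ss}
If $\chi\in\Xi^{2g}$ has order $d$ and $d\mid n$, then
$$
\sum_{V\text{ semi-simple}}\chi(V)\,p_{\mu(V)}=\big(\Delta(\Psi_d^{\,1-q})\big)^{1-q}.
$$
\end{prop}

\begin{proof}
Since $x_k$ has distinct eigenvalues, the composition factors of a module are pairwise non-isomorphic, and a simple module has automorphism group $\FF^*$. Let $\varepsilon(V)=(-1)^l$ if $V$ is semi-simple of length $l$, and $\varepsilon(V)=0$ otherwise. The semi-simple submodules of $V$ correspond to the subsets of the set of simple submodules. As $\chi$ is multiplicative in exact sequences, $(\varepsilon\chi)*\chi$ is the indicator function of the zero module. Lemma \ref{lem:hall} and Proposition \ref{prop:all} then give $\int\varepsilon\chi=\Delta(\Psi_d^{\,1-q})$.

Let $S=\sum\chi(V)p_{\mu(V)}$, summed over the simple modules. For $V\neq0$ we have $p_{\mu(V)}^2=0$, because $n_{k,\lambda}=1$. Therefore
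$$
\int\varepsilon\chi=\prod_{V\text{ simple}}\Big(1-\frac{\chi(V)p_{\mu(V)}}{q-1}\Big)=\exp\Big(\frac{S}{1-q}\Big).
$$
In the same way, the sum in the statement equals $\exp(S)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The average of the functions $\chi\in\Xi^{2g}$ is the indicator of the condition $\det a_i=\det b_i=1$. Suppose that the order of $\chi$ does not divide $n$. Then rescaling a suitable $a_i$ or $b_i$ permutes the modules of type $Q$, preserves semi-simplicity, and multiplies $\chi$ by a constant different from $1$. Such a $\chi$ contributes to neither count. For $d\mid n$ there are $J_{2g}(d)$ elements of order $d$, and Propositions \ref{prop:all} and \ref{prop:ss} give their contributions. So both formulas hold for infinitely many values of $q$. They are therefore identities in $\QQ(q)$ for the polynomials provided by Theorem A.
\end{proof}

\subsection{Ranks two and three}\label{sec:examples}
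Let $n=2$. Take $r$ punctures with non-trivial unipotent holonomy and $s\geq1$ punctures with eigenvalues $\lambda_j^{\pm1}\neq\pm1$, so that $e=2g-2+r+s$. Let $2\alpha_+$ be the number of choices of signs with $\prod\lambda_j^{\pm1}=1$. We have $\cH_{(1)}=q-1$ and $\cH_{(2)}=q\cH_{(1,1)}=(q-1)(q^2-1)$. Theorem B gives
\begin{align*}
[\fX_{\SL_2(\CC)}(\Sigma_g,Q)]={}&(q^3-q)\,q^{2g+s-2}(q-1)^{2g+r-2}\\
&\cdot\Big((q+1)^e(1+\delta_{r,0}\,q^{-e})+2^{2g+s-1}-2^s+\alpha_+(q-1)\Big).
\end{align*}
For $r>0$, the quotient studied in \cite{GP} is the space of all orbits. All the stabilizers are $\{\pm\Id\}$, so by \eqref{eq:repr} its class is obtained by deleting the factor $q^3-q$. For $r=0$ we get
\begin{align*}
[\cR_{\SL_2(\CC)}(\Sigma_g,Q)]={}&(q-1)^{2g-2}\Big((q+1)^e(q^e+1)+q^e(2^{2g+s-1}-2^s)\Big)\\
&+\alpha_+(q-1)^{2g-1}(q-q^e).
\end{align*}

\begin{rmk}
The generic parts agree with \cite{GP}, as does the interaction term of the representation variety for $r=0$. For $r>0$, the summand proportional to $\alpha_++\alpha_-$ in the term $\overline{\mathcal I}_r$ printed there should be deleted. The coefficient of $\alpha_+$ in the character variety for $r=0$ also differs from the printed one. Our value is the one that results from the count of reducible representations in \cite[Section 6.3]{GP}.
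\end{rmk}

Now let $n=3$, with $k$ regular semi-simple holonomies. Let $\alpha_1$ be the number of ways of selecting one eigenvalue at each puncture with product $1$. Let $\alpha_2$ be the number of unordered partitions of all the eigenvalues into three such selections. Then
\begin{align*}
[\cR_{\SL_3(\CC)}(\Sigma_g,Q)]={}&(q-1)^{4g-4}\Big((q^2+q+1)^e\big((q^{3e}+1)(q+1)^e+2^kq^{2e}\big)\\
&\hspace{2.3cm}-3^kq^{2e}(q^e+1)(q+1)^e+3^{2g-1}6^kq^{3e}\Big)\\
&+\alpha_1(q-1)^{4g-3}(q-q^{2e})\big((q+1)^e(q^e+1)-2^{k-1}q^e\big)\\
&+\alpha_2(q-1)^{4g-2}\big(q^{3e}-3q^{e+1}+q^2+q\big).
\end{align*}
For the sphere with three punctures, this reduces to $q^2+(6-\alpha_1+\alpha_2)q+1$.

\section{Parabolic structures without a regular puncture}\label{sec:counter}

\subsection{An obstruction}
The following criterion uses the invariants introduced by Ekedahl in his study of classifying stacks \cite{Eke}. A Brauer class of a function field is \emph{unramified} if its residue vanishes at every discrete valuation that is trivial on $\CC$. These classes form the Brauer group of any smooth projective model \cite{CTS}.

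\begin{lem}\label{lem:obstruction}
Let $Y$ be a variety of dimension $d$ with $f(q)[Y]\in\ZZ[q]$ for some non-zero $f\in\ZZ[q]$. Then no $d$-dimensional irreducible component of $Y$ has a non-zero unramified Brauer class.
\end{lem}

\begin{proof}
The group $\KVar$ is presented by the smooth projective varieties and the blow-up relations \cite{Bit}. So the polynomial
$$
\tau(Z)=\sum_i\log|H^i(Z,\ZZ)_{\mathrm{tors}}|\,y^i,
$$
defined for $Z$ smooth and projective, extends to an additive map $\tau:\KVar\to\RR[y]$. It satisfies $\tau(1)=0$ and $\tau(q\,c)=y^2\tau(c)$. The hypothesis gives $f(y^2)\tau(Y)=0$, so $\tau(Y)=0$. It also shows that the $E$-polynomial of $Y$ is a polynomial in $uv$.

Let $Z_1,\ldots,Z_l$ be smooth projective models of the $d$-dimensional components. Then $[Y]-\sum[Z_i]$ is a combination of smooth projective varieties of smaller dimension. These have $h^{d,d-2}=0$ and no torsion in $H^{2d-2}$. By positivity, the same holds for each $Z_i$. By duality, $h^{0,2}(Z_i)=0$ and $H^3(Z_i,\ZZ)$ is torsion free. The first condition gives $\Br(Z_i)\cong H^3(Z_i,\ZZ)_{\mathrm{tors}}$, so $\Br(Z_i)=0$.
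\end{proof}

We write $(f,f')$ for a quaternion algebra and for its Brauer class. We shall use Witt's theorem: if $K'$ is the function field of the conic of $(f,f')$ over $K$, then the kernel of $\Br(K)\to\Br(K')$ is generated by $(f,f')$. For this and for residues we refer to \cite{GS}.

\subsection{A character variety}
\begin{proof}[Proof of Theorem C(1)]
A product of commutators of triangular matrices is unipotent, so every solution of $\prod[a_i,b_i]=-\Id$ is irreducible. Hence $Y$ is smooth of pure dimension $6g-6$, and the representation variety is a principal $\PGL_2(\CC)$-bundle over it. This bundle defines an Azumaya algebra $\cA$ of degree $2$ on $Y$. It is generated by sections $a_i,b_i$ of reduced norm $1$ with $\prod[a_i,b_i]=-1$.

The class of $\cA$ is unramified on each component. Indeed, suppose that it ramifies at some valuation. Over the completion it is then a division algebra $(u,\varpi)$, with $u$ a unit and $\varpi$ a uniformizer. The residue ring of its maximal order is a quadratic field extension of the residue field. The elements $a_i,b_i$ are units of this order, so their commutators reduce to $1$. This contradicts the relation.

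It remains to see that the class is non-zero on some component. The Brauer group of a smooth connected variety injects into that of its function field. So it is enough to solve the relation with elements of norm $1$ in a quaternion division algebra over some field $K'\supseteq\CC$. Such a solution gives a $K'$-point of $Y$ at which $\cA$ does not split. We take $a_i=b_i=1$ for $i>2$.

If $a,b,ab\in\SL_2$ have traces $x,y,z$, then $[a,b]$ has trace $t(x,y,z)=x^2+y^2+z^2-xyz-2$. The elements $2a-x$ and $ab-ba$ anticommute, and their squares are $x^2-4$ and $t-2$. So a generic pair generates the algebra $(x^2-4,t-2)$ over $\CC(x,y,z)$. Let $K$ be the function field of the irreducible hypersurface $t(x,y,z)+t(x',y',z')=0$, and abbreviate $t=t(x,y,z)$. The algebras
$$
\cA_1=(x^2-4,\,t-2),\qquad\cA_2=(x'^2-4,\,-t-2)
$$
over $K$ contain pairs $a_1,b_1$ and $a_2,b_2$ of norm $1$, whose commutators have traces $t$ and $-t$.

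The divisor $t=2$ is the product of two irreducible cubic surfaces. The first has function field $\CC(x,y)\big(\sqrt{(x^2-4)(y^2-4)}\big)$, in which $x^2-4$ is not a square. So $\cA_1$ has a non-trivial residue, and $\cA_1\neq0$ in $\Br(K)$. By symmetry $\cA_2\neq0$.

Both algebras contain $K(\sqrt{t^2-4})$, so $\cA_1+\cA_2$ is the class of a quaternion algebra. Let $K'$ be the function field of its conic. Over $K'$ the two algebras become isomorphic, and by Witt's theorem they remain division algebras. The elements $[a_2,b_2]$ and $-[a_1,b_1]^{-1}$ have the same trace and norm. By the Skolem--Noether theorem, we can choose the isomorphism so that they correspond. This is the required solution, and Lemma \ref{lem:obstruction} applies.
\end{proof}

\subsection{A representation variety}\label{sec:counter-repr}
Our second example adapts Saltman's method of producing unramified classes by generic splitting of symbols \cite{Sal}. Consider the non-degenerate quadratic form
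$$
\kappa(\epsilon)=\epsilon_1\epsilon_2+\epsilon_3\epsilon_4+\epsilon_5\epsilon_6
$$
on $\FF_2^6=\{0,1\}^6$, and let $I$ be the set of its non-zero isotropic vectors. For $s\in S=(\CC^*)^6$, write $s^\epsilon=\prod s_i^{\epsilon_i}$. We take
$$
G=\big\{(s,(h_\epsilon))\in S\times\GL_2(\CC)^I\ \big|\ \det h_\epsilon=s^\epsilon\text{ for all }\epsilon\in I\big\}.
$$
It is an extension of $S$ by $\SL_2(\CC)^I$, so it is connected and reductive. Let $Q$ be one puncture with the central holonomy $(1,(-\Id)_{\epsilon\in I})$.

\begin{proof}[Proof of Theorem C(2)]
A point of $Y$ consists of $(s,s')\in S^2$ and, for each $\epsilon\in I$, two anticommuting matrices with determinants $s^\epsilon$ and $s'^\epsilon$. Such a pair is the same as an isomorphism of $(-s^\epsilon,-s'^\epsilon)$ with the matrix algebra. So $Y$ is a principal $\PGL_2(\CC)^I$-bundle over $S^2$, and it is irreducible. Put $\beta_\epsilon=(s^\epsilon,s'^\epsilon)\in\Br(\CC(S^2))$ for every $\epsilon\in\FF_2^6$. The field $K=\CC(Y)$ is purely transcendental over the function field of the product of the conics of the $\beta_\epsilon$ with $\epsilon\in I$. By Witt's theorem, these classes generate the kernel of $\Br(\CC(S^2))\to\Br(K)$.

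Given a $2$-torsion class over $\CC(S^2)$, take its residue along $s_1=0$, and then the order of this residue along $s_2'=0$ modulo $2$. Add the analogous invariants for $(s_3,s_4')$ and $(s_5,s_6')$. The resulting homomorphism sends $\beta_\epsilon$ to $\kappa(\epsilon)$. Hence, for $\eta=(1,1,0,0,0,0)$, the class $\beta_\eta$ is non-zero in $\Br(K)$.

We check that it is unramified. Let $v$ be a discrete valuation of $K$ trivial on $\CC$, with residue map $\partial_v$. Let $\phi$ be a homomorphism from the multiplicative group of the residue field to $\FF_2$, extended to $K^*$ by choosing a uniformizer. Then
$$
\kappa'(\epsilon)=\phi(\partial_v\beta_\epsilon)=v(s^\epsilon)\phi(s'^\epsilon)+v(s'^\epsilon)\phi(s^\epsilon)
$$
is a quadratic form on $\FF_2^6$ that depends on only four linear forms. It vanishes on $I$, because those classes split over $K$.

Evaluate $\kappa'$ on the basis vectors and on the isotropic sums of two of them. This shows that only the monomials $\epsilon_1\epsilon_2$, $\epsilon_3\epsilon_4$ and $\epsilon_5\epsilon_6$ can occur. The vectors $(1,1,1,1,0,0)$ and $(1,1,0,0,1,1)$ show that their coefficients are equal. So $\kappa'$ is $0$ or $\kappa$. The second option is excluded, since $\kappa$ has rank $6$. As $\phi$ was arbitrary, $\partial_v\beta_\eta$ is trivial. Lemma \ref{lem:obstruction} finishes the proof.
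\end{proof}

\end{document}
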